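\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\RVeq}{\mathrm{RV}^{\mathrm{eq}}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\pos}{pos}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Existence of arc-wise analytic t-stratifications]{A short proof of the existence of\\ arc-wise analytic t-stratifications}
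\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cubides Kovacsics and Halupczok proved that arc-wise analytic t-stratifications exist in algebraically closed valued fields of equi-characteristic $0$ with analytic structure. We give a short proof which does not assume the existence of t-stratifications or any part of their theory. It consists of a single induction, which partitions a definable family into analytic graphs at constant distance from each other, followed by an application of the Schwarz lemma. The argument works whenever the value group is densely ordered.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A t-stratification of a definable set in a valued field is a partition of the ambient space such that, on any ball missing the strata of dimension less than $d$, the set is almost translation invariant in $d$ directions. Halupczok \cite{Hal} introduced this notion, proved existence, and derived classical Whitney stratifications from it. In \cite{CH}, Cubides Kovacsics and Halupczok require in addition that the $d$-dimensional arcs along which one translates be analytic. They show that such \emph{arc-wise analytic t-stratifications} exist, and that they lead to Lipschitz stratifications in the sense of Mostowski \cite{Mos}.

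Their existence proof, the only one we know of, has three layers. It starts from the existence of t-stratifications \cite[Theorem~4.12]{Hal}, which depends on a Jacobian property in several variables (see also \cite[Section~5]{CHR}). It then passes to a t-stratification with analytic rainbow fibers, using the proof of \cite[Lemma~5.9]{Hal}. Finally, two further inductions construct translaters with analytic arcs on tubular neighbourhoods of these fibers \cite[Proposition~3.3.7 and Lemma~5.2.6]{CH}. The purpose of this note is to replace all three layers by one direct argument.

\subsection{Summary of the result and of the method}

We prove the following statement; the terminology is recalled in Section~\ref{sec:setting}.

\begin{thm}\label{thm:main}
Let $K$ be a non-trivially valued field of equi-characteristic $0$ with analytic structure in the sense of \cite{CL}, and assume that its value group is densely ordered. Let $\bB$ be an open ball in $K^n$ or all of $K^n$, let $A\subseteq K\cup\RVeq$, and let $\chi\colon\bB\to\RVeq$ be $A$-definable. Then $\bB$ has an $A$-definable arc-wise analytic t-stratification reflecting $\chi$.
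\end{thm}

For algebraically closed $K$, this is \cite[Theorem~5.2.7]{CH}. From the literature we use the basic properties of Weierstrass systems and the description of definable elements by terms \cite{CL}, together with preparation in one variable, dimension theory, generic differentiability and stable embeddedness of $\RV$ \cite{CHR}. These inputs are stated as Facts~\ref{fact:W}, \ref{fact:H} and~\ref{fact:T}. The proof rests on three observations.
\begin{enumerate}
\item \emph{A point of least dimension in a ball selects good coordinates on the whole ball} (Proposition~\ref{prop:sheet}). This can be checked one variable at a time.
\item \emph{The induction need not mention strata.} We show that every definable family in $K^m$ is trivialized by analytic graphs at constant mutual distance (Theorem~\ref{thm:lam}). The induction is on $m$, and its step only has to follow a finite set of points.
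\item \emph{The induction need not mention risometries.} On an open ball, the Schwarz lemma turns a trivialization by isometries with analytic arcs into a risometry (Lemma~\ref{lem:straight}). This takes the place of the Jacobian property in several variables.
\end{enumerate}

Several devices are borrowed. Coding families of leading terms by elements of $\RVeq$, and choosing the strata from the top dimension downwards, come from \cite{Hal}. That terms are piecewise analytic underlies \cite[Section~5]{Hal}. Moving a ball along with the mean of the nearest points is the method of \cite[Lemma~5.2.6]{CH}, which follows \cite[Proposition~3.19]{Hal}. That proposition and the Riso-Equivalence Theorem of \cite{BWH} are the closest precursors of Theorem~\ref{thm:lam}. Both are obtained using t-stratifications, whereas we argue in the opposite direction. Step~2 of the proof of Proposition~\ref{prop:sheet} is a form of the domain and range preparation of \cite[Proposition~2.8.6]{CHR}. The archimedean models for (2) and (3) are Hardt's triviality theorem \cite{Hardt} and the $\lambda$-lemma for holomorphic motions \cite{MSS}.

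\subsection{Structure of the paper}

Section~\ref{sec:setting} fixes the setting and proves the Schwarz lemma and the piecewise analyticity of terms. Sections~\ref{sec:sheets} and~\ref{sec:lam} carry out (1) and (2). Section~\ref{sec:exist} contains (3) and the proof of Theorem~\ref{thm:main}. It ends by noting that the existence of t$^2$-stratifications follows from the same estimate.

\section{Setting}\label{sec:setting}

\subsection{Valued fields and stratifications}

Throughout, $K$ is as in Theorem~\ref{thm:main}. The valuation $v\colon K\to\Gamma=\Gamma^\times\cup\{0\}$ is written multiplicatively, $\cO$ is the valuation ring, $\cM$ its maximal ideal and $\res$ the residue map. On tuples and matrices, $v$ is the maximum over the entries. A \emph{ball} is a set $B(a,<r)$ (\emph{open}) or $B(a,\le r)$ (\emph{closed}) with $r\in\Gamma^\times$.

The leading term map $\rv$ on $K^n$ identifies $x$ and $y$ if $v(x-y)<v(x)$ or $x=y=0$. Hence
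\begin{equation}\label{eq:rv}
\rv(x)\ne\rv(y)\quad\Longrightarrow\quad v(x-y)=\max\{v(x),v(y)\}.
\end{equation}
We put $\RV=\rv(K)$. The sorts of $\RVeq$ are the $\emptyset$-definable quotients of $\emptyset$-definable subsets of powers of $\RV$; they include $\Gamma$ and $\rv(K^n)$. A \emph{risometry} is a bijection $\varphi$ satisfying $\rv(\varphi(x)-\varphi(y))=\rv(x-y)$ for all $x,y$. If $\pi$ is a coordinate projection, then $\pi^\vee$ is the complementary one, and we write $x=(u,y)$ with $u=\pi(x)$ and $y=\pi^\vee(x)$. ``Definable'' allows parameters unless we specify otherwise.

\begin{defn}[{\cite[Definitions~3.1.1 and~5.2.1]{CH}}]\label{def:strat}
Let $(S_i)_{0\le i\le n}$ be a partition of $\bB$ into definable sets with $\dim S_i\le i$. It is an \emph{arc-wise analytic t-stratification reflecting $\chi$} if the following holds for every $d$ and every $B\subseteq S_d\cup\dots\cup S_n$ which is a ball or $K^n$. There are a definable risometry $\varphi\colon B\to B$ and a $d$-dimensional subspace $U\subseteq K^n$ such that each \emph{arc} $\varphi((x+U)\cap B)$, for $x\in B$,
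\begin{enumerate}
\item lies in a single $S_i$ and in a single fiber of $\chi$, and
\item is the image of an analytic map $g$, defined on a $d$-dimensional coordinate projection of $B$, such that $v(Dg)=1$ and $\res(Dg)$ is constant.
\end{enumerate}
For $d=0$ there is no condition.
\end{defn}

\subsection{Analytic functions}

Let $\mathcal A$ be the separated Weierstrass system giving the analytic structure. Extension of parameters \cite[Definition~4.5.6, Theorem~4.5.7]{CL} yields $\cO$-algebras
\[
R_{a,b}=A_{a,b}(K)\subseteq\cO[[\xi_1,\dots,\xi_a,\rho_1,\dots,\rho_b]].
\]
They contain the polynomials, and their elements act as functions $\cO^a\times\cM^b\to\cO$, compatibly with the ring operations. The functions given by $\mathcal A$ are among these.

\begin{fact}[{\cite[Definition~4.1.3, Remark~4.1.10, Proposition~4.5.3]{CL}}]\label{fact:W}
Let $f\in R_{a,b}$.
\begin{enumerate}
\item If $Q\in R_{a,b}$ is congruent to $\rho_i$ modulo $\rho_i^2$ and the $\rho_j$ with $j\ne i$, then $f=gQ+w$ with $g,w\in R_{a,b}$ and $w$ not involving $\rho_i$.
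\item If $f\ne0$, then $f=\lambda f_0$ with $\lambda\in\cO$, where $f_0\in R_{a,b}$ has a coefficient of valuation $1$.
\item Substituting elements of $R=R_{a',b'}$ for the $\xi_i$ and elements of $\cM R+(\rho)R$ for the $\rho_j$ in $f$ gives an element of $R$, which acts as the composite function.
\end{enumerate}
\end{fact}

A function on $\cM^e$ (resp.\ $\cO^e$) is \emph{analytic} if it is a $K$-multiple of an element of $R_{0,e}$ (resp.\ $R_{e,0}$). The notion is carried to other balls by maps $x\mapsto a+\lambda x$, and to tuples coordinatewise. By (3), an analytic function on an open ball is analytic on every sub-ball.

\begin{lem}[Schwarz lemma]\label{lem:schwarz}
Let $f\colon\cM^e\to K$ be analytic, with $v(f)\le s$ everywhere. Then:
\begin{enumerate}
\item $f=\lambda f_0$ with $v(\lambda)\le s$ and $f_0\in R_{0,e}$;
\item $v(f(t)-f(t'))\le s\,v(t-t')$;
\item $Df$ exists and is analytic, $v(Df)\le s$, and
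\[
v\big(f(t)-f(t')-Df(t_0)(t-t')\big)\le s\,v(t-t')\max\{v(t-t_0),v(t'-t_0)\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $f\ne0$. Write $f=\lambda f_0$, where $f_0\in R_{0,e}$ has a coefficient of valuation $1$, say in degree $N$. Repeated division by the variables gives $f_0=P+\sum_{|\nu|=N+1}\rho^\nu f_\nu$, with $f_\nu\in R_{0,e}$ and $P$ the part of degree at most $N$. Let $\delta\in\Gamma^\times$ with $\delta<1$. As the residue field is infinite, there is $t$ with $v(t)\le\delta$ and $v(P(t))\ge\delta^N$. The remainder has valuation at most $\delta^{N+1}$ at $t$, so $v(\lambda)\delta^N\le s$. Since $\Gamma^\times$ is dense, (1) follows.

Dividing $f_0(\rho)$ successively by the $\rho_i-\rho_i'$ gives $f(t)-f(t')=\sum_i(t_i-t_i')f_i(t,t')$, with $f_i$ analytic on $\cM^{2e}$ and $v(f_i)\le s$. This proves (2). Applying (2) to the $f_i$ gives (3), with $Df(t)=(f_i(t,t))_i$.
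\end{proof}

By (1), an analytic function $\cM^e\to\cO$ lies in $R_{0,e}$. If its values are in $\cM$, then division by the variables shows that it lies in $\cM+(\rho)R_{0,e}$. So Fact~\ref{fact:W}(3) gives:
\begin{equation}\label{eq:comp}
\text{if $f\in R_{a,b}$ and $\gamma\colon\cM^e\to\cO^a\times\cM^b$ is analytic, then $f\circ\gamma$ is analytic.}
\end{equation}

We call a map $F$ on an arbitrary set $\Omega\subseteq K^k$ \emph{disc-analytic} if $F\circ\gamma$ is analytic for every $e$ and every analytic $\gamma\colon\cM^e\to K^k$ with image in $\Omega$. Linear combinations and composites of disc-analytic maps are disc-analytic.

\subsection{Model-theoretic setting}

The language consists of the valued field language, symbols for the functions given by $\mathcal A$ (extended by $0$), and an arbitrary set of constants from $K$. Fix a sufficiently saturated elementary extension $\bK$ of $K$. For a small set $E\subseteq\bK$, let $\acl(E)$ be its algebraic closure in the field sort, and put $E^+=E\cup\RV(\bK)$. Our theory is $1$-h-minimal \cite[Theorem~6.2.1]{CHR}, and this gives the following.

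\begin{fact}[{\cite[Definition~2.3.3, Corollary~3.2.7, Sections~5.1, 5.3 and~2.6]{CHR}}]\label{fact:H}
\leavevmode
\begin{enumerate}
\item For every $E^+$-definable $X\subseteq\bK$ there is a finite $E$-definable $C\subseteq\bK$ such that each ball missing $C$ is contained in $X$ or disjoint from $X$.
\item For every $E^+$-definable $f\colon\bK\to\bK$ there is a finite $E$-definable $C\subseteq\bK$ such that $v(f(x)-f(x'))/v(x-x')$ is constant on each ball missing $C$.
\item The operator $\acl$ is a pregeometry, and its dimension $\dim(a/E)$ induces the dimension of definable sets. If $w\in\bK^e$ is $\acl$-independent over $E$, then every $E^+$-definable set containing $w$ is a neighbourhood of $w$, and every $E^+$-definable function on $\bK^e$ is differentiable at $w$.
\item $\RV$ is stably embedded.
\end{enumerate}
\end{fact}

A \emph{colouring} of $K^k$ is a $\emptyset$-definable map $K^k\to\RVeq$. Let $(Z_q)_{q\in K^k}$ be a $\emptyset$-definable family of subsets of a sort of $\RVeq$, or of maps between such sorts. By (4) it has a \emph{code}: a colouring which takes the same value at $q$ and $q'$ if and only if $Z_q=Z_{q'}$. A colouring $\beta$ \emph{records} $Z_q$ if $Z_q$ depends only on $\beta(q)$. Finitely many families can be recorded by one colouring.

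The \emph{Hensel function} $h_m(a_0,\dots,a_m,\theta)$, for $a_i\in K$ and $\theta\in\RV$, is the unique root $b$ of $P=\sum a_iX^i$ with $\rv(b)=\theta$ and $v(bP'(b))=\max_iv(a_ib^i)\ne0$. It is $0$ if there is no such root. A \emph{term} $t(q,\eta)$ is built from field variables $q$ and constants by ring operations, symbols from $\mathcal A$, and Hensel functions whose last argument is one of the $\RV$-variables $\eta$.

\begin{fact}[{\cite[Theorem~6.3.8]{CL}}]\label{fact:T}
Every $E^+$-definable element of $\bK$ is a value $t(q,\eta)$ of a term, with $q$ a tuple from $E$ and $\eta$ a tuple from $\RV(\bK)$.
\end{fact}

The terms of \cite{CL} may also contain inverses and $\RV$-valued subterms. We have replaced the latter by their values, and $x^{-1}$ by $h_1(-1,x,\rv(x^{-1}))$.

\begin{lem}\label{lem:acl}
The values in Fact~\ref{fact:T} are exactly the elements of $\acl(E)$. In particular, $t(q,\eta)$ takes finitely many values when $q$ is fixed.
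\end{lem}

\begin{proof}
By Fact~\ref{fact:H}(1), $E^+$-definable elements lie in $\acl(E)$; the finiteness follows by saturation. Conversely, let $c$ lie in a finite $E^+$-definable set $C$ with at least two elements, and let $\mu$ be the mean of $C$. The elements $x-\mu$, for $x\in C$, sum to zero, so in residue characteristic $0$ they cannot all have the same leading term. Replacing $C$ by $\{x\in C:\rv(x-\mu)=\rv(c-\mu)\}$ and repeating, we see that $c$ is $E^+$-definable.
\end{proof}

\begin{lem}\label{lem:terms}
For every term $t(q,\eta)$ there is a colouring $\beta$ of $K^k$ such that $t(\cdot,\eta)$ is disc-analytic on each fiber of $\beta$, for every $\eta$.
\end{lem}

\begin{proof}
Let $\beta$ record the maps $\eta\mapsto\rv(t'(q,\eta))$ for all subterms $t'$ of $t$, including $t$. Fix $\eta$ and an analytic map $\gamma$ from $\cM^e$ to a fiber of $\beta$. Each function $\tau\mapsto t'(\gamma(\tau),\eta)$ has constant leading term. We show by induction on $t'$ that it is analytic.

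Variables, constants and ring operations are clear. For a symbol from $\mathcal A$, the arguments lie in its domain either for no $\tau$, so that the value is $0$, or for all $\tau$, so that \eqref{eq:comp} applies.

Finally, let $b(\tau)$ be a Hensel root of $P_\tau=\sum a_i(\tau)X^i$, with the $a_i$ analytic. Unless $b$ vanishes identically, $b(\tau)=b_0(1+y(\tau))$ with $b_0=b(0)$ and $y(\tau)\in\cM$. Write
\[
\frac{P_\tau(b_0(1+Y))}{b_0P_0'(b_0)}=\sum_i\varepsilon_i(\tau)Y^i .
\]
The $\varepsilon_i$ are analytic. Since the $\rv(a_i)$ are constant, the $\varepsilon_i$ take values in $\cO$ and have constant residues. Also $\varepsilon_0(0)=0$ and $\varepsilon_1(0)=1$. Treating $Y$ as a variable of type $\rho$, divide $Y$ by $\rho_1+(1+\rho_2)Y+\sum_{i=2}^m\xi_iY^i$, and let $w(\xi,\rho_1,\rho_2)$ be the remainder. Evaluation at the root $Y=y(\tau)$ gives $y=w(\varepsilon_2,\dots,\varepsilon_m,\varepsilon_0,\varepsilon_1-1)$. This is analytic by \eqref{eq:comp}.
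\end{proof}

\section{Sheets}\label{sec:sheets}

\subsection{A sheet through every ball}

We consider subsets of $K^m$ depending on a parameter $q\in K^k$. An $e$-dimensional \emph{sheet} is a pair $(\pi,g)$, where $\pi\colon K^m\to K^e$ is a coordinate projection and $g(q,u,\eta)$ is a tuple of $m-e$ terms. Its \emph{support} at $q$ is the set of all points $(u,g(q,u,\eta))$. By Lemma~\ref{lem:acl}, the support has finite fibers over $K^e$, hence dimension at most $e$. By the same lemma, a point $a\in\bK^m$ with $\dim(a/q)=e$ lies in the support of an $e$-dimensional sheet, and $\pi$ can be the projection to any coordinates forming an $\acl$-basis of $a$ over $q$.

\begin{prop}\label{prop:sheet}
Let $q\in\bK^k$, let $B\subseteq\bK^m$ be a ball, and suppose that $e=\min_{a\in B}\dim(a/q)$ is positive. Then there are an $e$-dimensional sheet $(\pi,g)$, a tuple $\eta$, and an open ball $B^+\supseteq B$, equal to $B$ if $B$ is open, such that
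\begin{enumerate}
\item all points of $\pi(B^+)$ have the same type over $q^+$, and
\item $g(q,u,\eta)\in\pi^\vee(B^+)$ for all $u\in\pi(B^+)$.
\end{enumerate}
\end{prop}

\begin{proof}
Pick $a\in B$ with $\dim(a/q)=e$. Call $I\subseteq\{1,\dots,m\}$ a \emph{basis} if $a_I=\pi_I(a)$ is an $\acl$-basis of $a$ over $q$. For each basis $I$, choose a sheet $(\pi_I,g_I)$ and a tuple $\eta_I$ such that the map $h_I(u)=(u,g_I(q,u,\eta_I))$ sends $a_I$ to $a$. By Fact~\ref{fact:H}(3), the matrix $M_I=Dh_I(a_I)$ exists, and every $q^+$-definable identity which holds at $a_I$ holds near $a_I$.

\medskip
\emph{Step 1: There is a basis $I$ with $v(M_I)\le1$.} Fix a basis $I_0$, and choose a basis $I$ maximizing $v(\det\pi_IM_{I_0})$. The maximum is at least $1$. Near $a_{I_0}$ we have $h_{I_0}=h_I\circ\pi_I\circ h_{I_0}$, so $M_{I_0}=M_I\cdot\pi_IM_{I_0}$. Therefore $v(\det\pi_JM_I)\le1$ for every basis $J$.

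The rows of $M_I$ indexed by $I$ form the identity matrix. Let $\mu$ be the entry in row $l\notin I$ and column $i\in I$. If $a_l\in\acl(q,a_{I\setminus i})$, then near $a_I$ the $l$-th coordinate of $h_I$ equals a term not involving $u_i$, so $\mu=0$. Otherwise $J=(I\setminus i)\cup\{l\}$ is a basis and $\mu=\pm\det\pi_JM_I$. In both cases $v(\mu)\le1$.

We fix this $I$, and write $h=h_I$ and $B=B_1\times\dots\times B_m$.

\medskip
\emph{Step 2: For $i\in I$, the ball $B_i$ misses $E=\acl(q,a_{I\setminus i})$.} Suppose that $c\in B_i\cap E$. Fix $l\le m$, and let $f$ be the $l$-th coordinate of $h$ as a function of $u_i$, the other variables being set to $a_{I\setminus i}$. Then $f$ is $E^+$-definable, $f(a_i)=a_l$ and $v(f'(a_i))\le1$. Take $C\subseteq E$ from Fact~\ref{fact:H}(2) and add $c$ to it. Note that $a_i\notin C$. The set
\[
D=\{x:\rv(x-c')=\rv(a_i-c')\text{ for all }c'\in C\}
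\]
is an $E^+$-definable open ball around $a_i$. It misses $C$, and its radius is at most $v(a_i-c)$. As $f$ is $1$-Lipschitz on $D$, the set $f(D)$ contains $a_l\in B_l$ but not $a_l+a_i-c\in B_l$. By Fact~\ref{fact:H}(1), $B_l$ meets $E$. This holds for all $l$, so $B$ contains a point of $E^m$. Such a point has dimension less than $e$ over $q$, a contradiction.

\medskip
\emph{Step 3: Moving one coordinate at a time.} If $B$ is open, let $r$ be its radius. If $B$ is closed, use Step~2 and saturation to choose $r$ larger than its radius such that, for each $i\in I$, the ball $B(a_i,<r)$ still misses $\acl(q,a_{I\setminus i})$. Put $B^+=B(a,<r)$.

Let $P$ be the set of points with the same type as $a_I$ over $q^+$. Every $w\in P$ satisfies
\[
v(Dh(w))\le1\qquad\text{and}\qquad B(w_i,<r)\cap\acl(q,w_{I\setminus i})=\emptyset\quad\text{for all }i\in I.
\]
Indeed, these conditions hold at $a_I$, and they are expressed by formulas over $q^+$ because $r$ is definable over $\RV(\bK)$. Let $w'$ differ from $w\in P$ only in the $i$-th coordinate, with $v(w'-w)<r$. Apply Fact~\ref{fact:H} over $(q,w_{I\setminus i})$ to the ball $B(w_i,<r)$. Part (1) gives $w'\in P$, and part (2) gives $v(h(w')-h(w))\le v(w'-w)<r$.

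Every point of $\pi_I(B^+)$ is reached from $a_I$ by $e$ such moves. Hence $\pi_I(B^+)\subseteq P$ and $h(\pi_I(B^+))\subseteq B^+$.
\end{proof}

\section{Laminations}\label{sec:lam}

\subsection{Definition and statement}

\begin{defn}
A \emph{lamination} of $K^k\times K^m$ consists of a colouring $\beta$ of $K^k$ and a $\emptyset$-definable equivalence relation on $K^k\times K^m$, whose classes are called \emph{leaves}, such that:
\begin{enumerate}
\item[(L1)] each leaf is the graph of a map $F\colon\Omega\to K^m$, where $\Omega$ is a fiber of $\beta$;
\item[(L2)] for any two leaves $F,\tilde F$ over the same fiber, $v(F-\tilde F)$ is constant;
\item[(L3)] each leaf is disc-analytic.
\end{enumerate}
It \emph{respects} a colouring of $K^k\times K^m$ if that colouring is constant on each leaf.
\end{defn}

\begin{thm}\label{thm:lam}
Every colouring of $K^k\times K^m$ is respected by some lamination.
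\end{thm}

The induction moves some of the $m$ fiber coordinates into the base. An $e$-dimensional \emph{marked lamination} of $K^k\times K^m$ consists of a coordinate projection $\pi\colon K^m\to K^e$, a lamination of the corresponding product $K^{k+e}\times K^{m-e}$, and a $\emptyset$-definable family of its leaves indexed by a subset of a sort of $\RVeq$. The members of this family are the \emph{marked} leaves. For $q\in K^k$ and an open ball $B\subseteq K^m$, a leaf \emph{crosses} $(q,B)$ if it is defined on $\{q\}\times\pi(B)$ and maps this set into $\pi^\vee(B)$.

Suppose that some leaf crosses $(q,B)$. By (L2), so does every leaf $F$ which meets $\{q\}\times B$. By (L3), $F(q,\cdot)$ is analytic on $\pi(B)$, and by Lemma~\ref{lem:schwarz}(2) it is $1$-Lipschitz. Hence any two points $x=(u,F(q,u))$ and $\tilde x=(\tilde u,\tilde F(q,\tilde u))$ of $B$ satisfy
\begin{equation}\label{eq:dist}
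v(x-\tilde x)=\max\{v(u-\tilde u),\,v(F-\tilde F)\}.
\end{equation}

The next proposition is used twice: with $d=1$ in the proof of Theorem~\ref{thm:lam}, and with $k=0$ in the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:cross}
Let $1\le d\le m$, and assume Theorem~\ref{thm:lam} for all $K^{k'}\times K^{m'}$ with $m'\le m-d$. Let $\chi$ be a colouring of $K^k\times K^m$. Then there are finitely many sheets of dimension less than $d$, and marked laminations $\Lambda_1,\dots,\Lambda_N$ of dimension at least $d$ respecting $\chi$, with the following property.

Let $Y_q$ be the union of the supports of these sheets at $q\in K^k$. Every ball $B\subseteq K^m$ missing $Y_q$ lies in an open ball $B^+$, equal to $B$ if $B$ is open, such that $(q,B^+)$ is crossed by a marked leaf of some $\Lambda_i$.
\end{prop}

\begin{proof}
For each sheet $(\pi,g)$ of dimension $e\ge d$, choose a lamination of $K^{k+e}\times K^{m-e}$ respecting both $\chi$ and the code of $\{\eta:y=g(q,u,\eta)\}$. Let $\beta$ be its colouring of $K^{k+e}$. For each $\eta$, the graph of $g(\cdot,\cdot,\eta)$ is a union of leaves, so its restriction to any fiber of $\beta$ is a leaf. Mark these leaves, indexing them by $\eta$ and the value of $\beta$.

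Now interpret all this in $\bK$. Let $q\in\bK^k$, and let $B\subseteq\bK^m$ be a ball missing the supports at $q$ of all sheets of dimension less than $d$. Then all points of $B$ have dimension at least $d$ over $q$. Take $(\pi,g)$, $\eta$ and $B^+$ from Proposition~\ref{prop:sheet}. By its part (1), the colouring $\beta$ attached to $(\pi,g)$ is constant on $\{q\}\times\pi(B^+)$. By its part (2), the corresponding marked leaf crosses $(q,B^+)$.

For a given sheet, missing its support is a first order condition on $q$ and the centre and radius of $B$. So is the existence of $B^+$ and of a crossing marked leaf. By compactness, finitely many sheets of each kind suffice, and the resulting statement holds in $K$ as well.
\end{proof}

\subsection{Existence of laminations}

\begin{proof}[Proof of Theorem~\ref{thm:lam}]
We use induction on $m$, for all $k$ at once. For $m=0$, take the fibers of the given colouring $\chi$ as leaves. For $m\ge1$, apply Proposition~\ref{prop:cross} with $d=1$. The set $Y_q$ is finite, and we may add $0$ to it. It consists of points $c_\zeta(q)$, where the index $\zeta$ specifies one of finitely many tuples of terms together with values for their $\RV$-variables.

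Let the \emph{position} $\pos(q,x)$ be the code of the map $\zeta\mapsto\rv(x-c_\zeta(q))$, and put
\[
B_{q,p}=\{x:\pos(q,x)=p\}.
\]
The non-empty sets $B_{q,p}$ are the points of $Y_q$ and the maximal balls missing $Y_q$. These balls are open, and their radius is determined by $p$. If $B_{q,p}\ne\emptyset$, let $c(q,p)$ be the mean of those points of $Y_q$ which are nearest to $B_{q,p}$. Choose a colouring $\beta$ of $K^k$ which records
\begin{enumerate}
\item[(a)] the maps $(\zeta,\zeta')\mapsto\rv(c_\zeta(q)-c_{\zeta'}(q))$ and $\zeta\mapsto\chi(q,c_\zeta(q))$;
\item[(b)] for each $i\le N$, the set of pairs $(p,\lambda)$ such that $B_{q,p}$ is a ball and the marked leaf of $\Lambda_i$ with index $\lambda$ crosses $(q,B_{q,p})$;
\item[(c)] the colourings given by Lemma~\ref{lem:terms} for the terms occurring in the $c_\zeta$.
\end{enumerate}

\medskip
\emph{Step 1: Positions move by translations.} Let $q,q'$ lie in a fiber $\Omega$ of $\beta$, and let $x\in B_{q,p}$. We claim that
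\begin{equation}\label{eq:move}
B_{q',p}=B_{q,p}+c(q',p)-c(q,p).
\end{equation}
If $x\in Y_q$, this follows from (a). Otherwise, let $c_{\zeta_1}(q),\dots,c_{\zeta_s}(q)$ be the distinct points of $Y_q$ nearest to $x$, and put $x'=x+\frac1s\sum_j(c_{\zeta_j}(q')-c_{\zeta_j}(q))$. For every $\zeta$,
\[
(x'-c_\zeta(q'))-(x-c_\zeta(q))=\frac1s\sum_j\Big[(c_{\zeta_j}(q')-c_\zeta(q'))-(c_{\zeta_j}(q)-c_\zeta(q))\Big].
\]
By (a), each bracket is zero or has valuation less than $v(c_{\zeta_j}(q)-c_\zeta(q))\le v(x-c_\zeta(q))$. Since $v(s)=1$, we get $\pos(q',x')=p$. By this and (a), the $c_{\zeta_j}(q')$ are the distinct points of $Y_{q'}$ nearest to $x'$. Thus $x'-x=c(q',p)-c(q,p)$, and \eqref{eq:move} follows.

We have also seen that on $\Omega$, the map $c(\cdot,p)$ is the mean of finitely many fixed $c_\zeta$. By (c), it is disc-analytic there.

\medskip
\emph{Step 2: The leaves.} If $B_{q,p}$ is a ball, let $i$ be least such that a marked leaf of $\Lambda_i$ crosses $(q,B_{q,p})$, and let $\pi$ be the projection of $\Lambda_i$. Such an $i$ exists by Proposition~\ref{prop:cross}, and by (b) it depends only on $\beta(q)$ and $p$. Declare $(q,x)$ and $(q',x')$ equivalent if they satisfy
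\[
\beta(q)=\beta(q'),\qquad \pos(q,x)=\pos(q',x')=:p,
\]
and, in case $x\notin Y_q$, they also lie on the same leaf of $\Lambda_i$ and satisfy
\[
\pi(x-c(q,p))=\pi(x'-c(q',p)).
\]
This is a $\emptyset$-definable equivalence relation. The classes with $x\in Y_q$ are the graphs of the $c_\zeta$ over the fibers of $\beta$. They are disc-analytic by (c), and $\chi$ is constant on them by (a). Each other class lies in a leaf of some $\Lambda_i$, so $\chi$ is constant on it too.

Fix $x\in B_{q,p}\setminus Y_q$. Let $\Omega$ be the fiber of $\beta$ containing $q$, and let $H$ be the leaf of $\Lambda_i$ through $(q,x)$. For $q'\in\Omega$ put
\[
u(q')=\pi\big(x+c(q',p)-c(q,p)\big).
\]
By \eqref{eq:move}, $u(q')\in\pi(B_{q',p})$. By (b), one and the same marked leaf $G$ of $\Lambda_i$ crosses both $(q,B_{q,p})$ and $(q',B_{q',p})$. Then $H$ has the same domain as $G$, and the constant $v(H-G)$ is less than the radius of $B_{q,p}$, which is also the radius of $B_{q',p}$. So $H$ crosses $(q',B_{q',p})$ as well. Consequently the class of $(q,x)$ is the graph of
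\[
F\colon\Omega\to K^m,\qquad F(q')=\big(u(q'),H(q',u(q'))\big).
\]
This proves (L1). It also proves (L3), because $u$ and $H$ are disc-analytic.

\medskip
\emph{Step 3: Distances.} Let $F\ne\tilde F$ be leaves over $\Omega$, with positions $p$ and $\tilde p$. If $p\ne\tilde p$, pick $\zeta$ at which these positions differ. By \eqref{eq:rv},
\[
v(F-\tilde F)=\max\{v(F-c_\zeta),\,v(\tilde F-c_\zeta)\},
\]
and the right hand side is determined by $p$ and $\tilde p$. If $p=\tilde p$, then both leaves have the form found in Step~2, for the same $i$. By \eqref{eq:dist},
\[
v(F(q')-\tilde F(q'))=\max\{v(u(q')-\tilde u(q')),\,v(H-\tilde H)\},
\]
and $u(q')-\tilde u(q')$ does not depend on $q'$. This proves (L2).
\end{proof}

\section{Arc-wise analytic t-stratifications}\label{sec:exist}

\subsection{From laminations to risometries}

From now on $k=0$, and we omit $q$.

\begin{lem}\label{lem:straight}
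Suppose that a leaf of an $e$-dimensional marked lamination of $K^n$ crosses the open ball $B^+$. Let $B\subseteq B^+$ be a ball and let $1\le d\le e$. Then there are a definable risometry $\varphi\colon B\to B$ and a $d$-dimensional subspace $U\subseteq K^n$ such that each arc lies in a leaf and satisfies Definition~\ref{def:strat}(2).
\end{lem}

\begin{proof}
After permuting coordinates, translating and rescaling, $\pi$ is the projection to the first $e$ coordinates and $0\in B\subseteq B^+=\cM^n$. For $y\in\cM^{n-e}$, let $F_y\colon\cM^e\to\cM^{n-e}$ be the restriction of the leaf through $(0,y)$. These maps are analytic, their graphs partition $\cM^n$, and $v(F_y-F_{y_0})=v(y-y_0)$ everywhere. Applying Lemma~\ref{lem:schwarz}(3) to $F_{y_0}$ and Lemma~\ref{lem:schwarz}(2) to $F_y-F_{y_0}$ gives
\begin{equation}\label{eq:taylor}
\begin{split}
&v\big(F_y(u_1)-F_y(u_2)-DF_{y_0}(u_0)(u_1-u_2)\big)\\
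&\qquad\le v(u_1-u_2)\max\{v(u_1-u_0),v(u_2-u_0),v(y-y_0)\}.
\end{split}
\end{equation}

Let $L=DF_0(0)$, a matrix over $\cO$. Then
\[
\varphi(u,Lu+y)=(u,F_y(u))
\]
defines a definable bijection of $\cM^n$. Consider distinct points $x_j=(u_j,Lu_j+y_j)$, $j=1,2$, so that $v(x_1-x_2)=\max\{v(u_1-u_2),v(y_1-y_2)\}$. The first $e$ coordinates of $\varphi(x_1)-\varphi(x_2)-(x_1-x_2)$ vanish, and the others are
\[
\big[F_{y_1}(u_1)-F_{y_1}(u_2)-L(u_1-u_2)\big]+\big[(F_{y_1}-F_{y_2})(u_2)-(F_{y_1}-F_{y_2})(0)\big].
\]
By \eqref{eq:taylor} with $u_0=0$ and $y_0=0$, the first bracket is zero or has valuation less than $v(u_1-u_2)$. By Lemma~\ref{lem:schwarz}(2), the second has valuation at most $v(y_1-y_2)v(u_2)$. Both valuations are less than $v(x_1-x_2)$, so $\varphi$ is a risometry. It fixes $0$, hence maps $B$ onto $B$.

Let $U$ consist of the vectors $(u,Lu)$ for which the last $e-d$ coordinates of $u$ vanish. Each arc is the image of a map $g\colon u\mapsto(u,F_y(u))$, where $y$ and the last $e-d$ coordinates of $u$ are fixed and the first $d$ run over the projection of $B$. This map is analytic and its image lies in a leaf. Applying Lemma~\ref{lem:schwarz} to $F_y-F_0$ and to $DF_0$ gives $v(DF_y(u)-L)\le\max\{v(y),v(u)\}<1$. So $v(Dg)=1$ and $\res(Dg)$ is constant.
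\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add constants for $A\cap K$ to the language. The graph of $\chi$ is the fiber $Z_\theta$ of a $\emptyset$-definable set $Z$ at some parameter $\theta\in\RVeq$. Let $\chi'$ be a colouring of $K^n$ recording $\{(\theta',z):(x,z)\in Z_{\theta'}\}$ as a function of $x$. On $\bB$, the map $\chi$ factors through $\chi'$. It suffices to find a $\emptyset$-definable arc-wise analytic t-stratification of $K^n$ reflecting $\chi'$, since we can then intersect it with the $A$-definable set $\bB$.

By Theorem~\ref{thm:lam}, Proposition~\ref{prop:cross} is now available for all $d$. For $d=n,n-1,\dots,1$ in turn, apply it with $k=0$ and $m=n$ to a colouring $\chi_d$ which records $\chi'$ and membership in the sets $Y^{d+1},\dots,Y^n$ already constructed. This gives a $\emptyset$-definable set $Y^d$ of dimension less than $d$. Add the point $0$ to $Y^1$, and put
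\[
Y^{n+1}=K^n,\qquad S_d=Y^{d+1}\setminus(Y^1\cup\dots\cup Y^d)\quad(0\le d\le n).
\]
These sets partition $K^n$, and $\dim S_d\le d$.

Let $d\ge1$ and let $B\subseteq S_d\cup\dots\cup S_n$ be as in Definition~\ref{def:strat}. Then $B$ misses $Y^1,\dots,Y^d$. In particular $B\ne K^n$, and on $B$ the colouring $\chi_d$ determines both $\chi'$ and the stratum. Since $B$ misses $Y^d$, it lies in an open ball crossed by a leaf of a marked lamination which has dimension at least $d$ and respects $\chi_d$. Lemma~\ref{lem:straight} provides the required $\varphi$ and $U$.
\end{proof}

\subsection{Final remarks}

\begin{rem}\label{rem:t2}
The same construction proves the existence of t$^2$-stratifications \cite[Corollary~5.3.2]{CH}. Keep the normalization of Lemma~\ref{lem:straight}. Let $x_0=(u_0,F_{y_0}(u_0))\in B$, and let $x_j=(u_j,F_y(u_j))$, $j=1,2$, be distinct points of one arc. The vector $w=(u_1-u_2,DF_{y_0}(u_0)(u_1-u_2))$ is tangent at $x_0$ to the arc through $x_0$. By \eqref{eq:taylor} and \eqref{eq:dist},
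\[
v(x_1-x_2-w)\le v(x_1-x_2)\max\{v(x_0-x_1),v(x_0-x_2)\}.
\]
The ball $B$ is either open of radius at most $1$ or closed of radius less than $1$, and the arcs are graphs of strictly differentiable maps by Lemma~\ref{lem:schwarz}(3). So $\varphi$ is 2-Taylor along $U$ in the sense of \cite[Definition~4.1.5]{CH}.
\end{rem}

\begin{rem}
It is asked in \cite[Question~7.3.3]{CH} whether the definition and the existence theorem extend to other fields with analytic structure, in particular to real closed ones. With analytic functions defined by the rings $R_{a,b}$, Theorem~\ref{thm:main} and Remark~\ref{rem:t2} give such an extension for all densely ordered value groups, which includes the real closed case. Discrete value groups are not covered: if $\varpi$ is a uniformizer, then $t\mapsto t/\varpi$ violates Lemma~\ref{lem:schwarz}.
\end{rem}

\end{document}
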